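\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Structural Entropy of Random Geometric Graphs in Two and More Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to $o(1)$ per node, the entropy of the structure (the unlabeled graph) of a random geometric graph in every fixed dimension $d\ge2$. The $n$ nodes are uniform on the unit cube or torus, and connect within a range $r=r_n$ that tends to a limit in $[0,\sqrt d/2)$. Whenever $nr^d\to\infty$, however slowly, the structural entropy per node is $(d-1)\ln(nr^d/e)+\gamma+o(1)$ nats. The constant $\gamma$ is the monotone limit of an explicit recursion driven by Poisson hyperplanes, and depends only on $d$ when $r\to0$. If $nr^d$ dominates $\ln\ln n$, the labeled graph has entropy $d\ln(nr^{d-1}/e)+\gamma+o(1)$ per node. Previously only the leading term of the labeled entropy was known, for fixed $r\le1/4$ on the torus. We also find the leading term on the cube for all larger fixed ranges. This settles a conjecture of Vippathalla, Coon and Badiu, which holds on the torus and for $r\le\sqrt d/2$ on the cube, and fails for larger $r$. The main tool is a non-reconstruction property of sparse systems of hard linear constraints.
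\end{abstract}

\section{Introduction}
The entropy of a random graph is the limit to its lossless compression. When node identities are irrelevant, the corresponding limit is the entropy of the isomorphism class, called the structural entropy by Choi and Szpankowski, who computed it for Erd\H{o}s--R\'enyi graphs~\cite{CS}. Compression limits have since been studied for block models~\cite{Abbe} and preferential attachment graphs~\cite{LMS}.

The basic model of a spatial network is the random geometric graph (RGG)~\cite{Penrose}. With a soft connection function, the leading term of the entropy comes from the randomness of the edges given the node locations~\cite{CDG,BD}. In the hard model there is no such randomness. The probability of a graph is the volume of the set of configurations that realize it, a set of dimension $dn$ cut out by $\binom n2$ quadratic inequalities.

Badiu and Coon~\cite{BC} treated $d=1$ through the linear order of the nodes. They showed that, in the connected regime with vanishing range, the structure carries between $\log_2e$ and $2$ bits per node (see also~\cite{Paton}). As next steps they named accuracy $o(1)$ per node and the extension to higher dimensions. For $d\ge2$, the best results we know are those of Vippathalla, Coon and Badiu~\cite{VCB}, and concern a fixed range $r$. They bound the labeled entropy from above by counting graphs as in~\cite{MM}, and prove that it is $(1+o(1))\,dn\ln n$ on the torus when $r\le1/4$. From this they deduce a lower bound of order $(d-1)n\ln n$ on the structural entropy. They conjecture that their upper bounds have the correct leading term for all $r$ on both the torus and the cube, and ask what happens when $r$ depends on $n$.

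In this paper, we obtain the entropy per node up to $o(1)$ for all $d\ge2$. For the structure $S_n$ of an RGG with diverging mean degree, we prove that
\[
\frac1nH(S_n)=(d-1)\ln\frac{nr^d}{e}+\gamma+o(1),
\]
with $\gamma$ given by an explicit recursion. For instance, at the connectivity threshold a structure costs $(d-1)\ln\ln n+O(1)$ nats per node, in contrast with the bounded cost in one dimension.

The proof reveals each location up to a small error. The pairs whose adjacency is still undecided then form a sparse graph, which is locally a tree because $d\ge2$, and the constraints they impose are nearly linear. Revealing exactly the locations that are far from a node in this sparse graph gives a lower bound on the entropy, computable on the tree. The main work is to show that this bound is tight. The recursion is an instance of the cavity method~\cite{MezMon}, and the use of side information to make a distant boundary irrelevant follows work on the block model~\cite{ACGP}. That log-concavity forces replica symmetry was shown in another setting in~\cite{BPS}. To treat hard constraints, we combine a variance inequality from stochastic localization~\cite{Eldan,CE} with van den Berg's two-copy swapping argument~\cite{vdB}.

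In Sec.~\ref{sec:prelim}, we define the model and the constant $\gamma$. Sec.~\ref{sec:side} introduces the side information and reduces the problem to a tree. Sec.~\ref{sec:nonrec} proves non-reconstruction. In Sec.~\ref{sec:ent}, we obtain the structural and labeled entropies (Theorem~\ref{th:main}) and treat large ranges on the cube (Theorem~\ref{th:large}). The longer estimates are in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Graph Model}
Let $\Omega$ be the cube $[0,1]^d$ or the torus $\R^d/\mathbb Z^d$, with distance $|x-y|$. The locations $X_1,\dots,X_n$ are independent and uniform on $\Omega$, and the graph $G=G_n$ has edge indicators $E_{ij}=\mathbf 1\{|X_i-X_j|\le r\}$. We write $G_k$ for the subgraph on $\{1,\dots,k\}$, and $E_k=(E_{ik})_{i<k}$. Except in Sec.~\ref{sec:large}, we assume that
\begin{equation}\label{eq:A}
d\ge2,\qquad r=r_n\to\rho\in[0,\sqrt d/2),\qquad \Delta:=nr^d\to\infty .
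\end{equation}
The diameter of the torus is $\sqrt d/2$. The relevant length scale is $\ell=r/\Delta=1/(nr^{d-1})$, which is roughly how far a node can move without changing its neighborhood.

Entropies are in nats; $h$ denotes differential entropy and $H_{\mathrm b}$ the binary entropy function. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $\rho$. Two parameters $L$ and $R$ appear below. They are fixed as $n\to\infty$, and $o(\cdot)$ and $O(\cdot)$ may depend on them.

\subsection{Structural Entropy}
The structure $S_n$ is the isomorphism class of $G$. If the nodes carry marks $Q_i$ given by a fixed finite-valued function of $X_i$, let $S^Q$ be the isomorphism class of the marked graph $(G,Q)$. All labelings of a class are equally likely, so that, as in~\cite{CS},
\begin{equation}\label{eq:aut}
H(S^Q)=H(G,Q)-\ln n!+\E\ln|\Aut(G,Q)| .
\end{equation}

\subsection{The Hyperplane Recursion}
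For $p\in\Omega$ and $s\ge0$, let $U(p,s)$ be the set of unit vectors $u$ with $p+su\in[0,1]^d$ in the case of the cube, or with $su\in[-\frac12,\frac12]^d$ in the case of the torus. Write $du$ for surface measure and $|U|$ for the measure of $U$. In the cube, each coordinate can move by $1/2$ in at least one direction. Hence, in both domains,
\begin{equation}\label{eq:U}
|U(p,s)|\ge2^{-d}\,|\{u:s\|u\|_\infty\le1/2\}| ,
\end{equation}
which is bounded away from zero for $s$ in compact subsets of $[0,\sqrt d/2)$.

\begin{definition}[Hyperplane recursion]\label{def:rec}
We define random probability measures $\xi_R(p)$ on $\R^d$, starting from the unit mass $\xi_0(p)$ at the origin. For $R\ge1$, let $\{(u_j,s_j)\}$ be a Poisson process on $U(p,\rho)\times\R$ with intensity $du\,ds$. Given this process, let the $\xi^j$ be independent copies of $\xi_{R-1}(p+\rho u_j)$. Set
\begin{equation}\label{eq:w}
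w(x)=\prod_j\xi^j\Big\{y:\frac{\ip{u_j}{x-y}}{s_j}\le1\Big\},\qquad Z_R(p)=\int_{\R^d}w(x)\,dx,
\end{equation}
and let $\xi_R(p)$ have density $w/Z_R(p)$. Finally, put
\[
\gamma_R=-\int_\Omega\E\ln Z_R(p)\,dp,\qquad\gamma=\lim_{R\to\infty}\gamma_R .
\]
\end{definition}

We will show that $\gamma_R$ is nondecreasing and bounded. If $\rho=0$, or if $\Omega$ is the torus and $\rho\le1/2$, then $U(p,\rho)$ is the whole sphere and $\gamma$ depends on $d$ alone. In that case $Z_1$ is the volume of the cell containing the origin in an isotropic Poisson hyperplane tessellation. This is the Crofton cell behind the lower bound of~\cite{VCB}. The later steps account for the uncertainty in the locations of the other nodes.

We also need a variant of the recursion. Let $\varphi(z)\propto e^{-|z|^2/2}\mathbf 1\{|z|\le1\}$ be a probability density on $\R^d$, and let $\lambda\in(0,\infty]$. In each application of~\eqref{eq:w}, draw an independent $N\sim\varphi$ and multiply $w(x)$ by
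\[
\psi(x)=\varphi(N-x/\lambda)/\varphi(N).
\]
Denote the resulting objects by $\xi_R^\lambda$, $Z_R^\lambda$ and $\gamma_R(\lambda)$. The choice $\lambda=\infty$ gives Definition~\ref{def:rec}.

\begin{lemma}\label{lem:rec}
For all $R\ge1$ and $\lambda\in(0,\infty]$, we have $0<Z_R^\lambda(p)<\infty$ almost surely, and $\gamma_R(\lambda)$ is finite. Moreover, $\gamma_R(\lambda)\to\gamma_R$ as $\lambda\to\infty$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rec}.
\end{IEEEproof}

\section{Side Information and Undecided Pairs}\label{sec:side}
\subsection{The Graph of Undecided Pairs}
Fix $L\ge1$ and put $\sigma=L\ell$, so that $\sigma/r\to0$ and $r^{d-1}\sigma=L/n$. Let $N_1,\dots,N_n$ be independent with density $\varphi$, independent of $X$, and let $Y_i=X_i+\sigma N_i$ (modulo $1$ on the torus). Since $h(Y_i)\to0$,
\begin{equation}\label{eq:IXY}
I(X_i;Y_i)=-h(\sigma N_i)+o(1)=-d\ln\sigma-h(\varphi)+o(1).
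\end{equation}
Let $\Gamma$ be the graph that joins $i$ and $j$ when $\big||Y_i-Y_j|-r\big|\le3\sigma$. For $ij\notin\Gamma$, the bit $E_{ij}$ is determined by $Y$. Let $u_{ij}$ be the unit vector pointing from $Y_i$ to $Y_j$, and define the affine function
\[
s_{ij}(z)=\frac{|Y_i-Y_j|-r}{\sigma}-\ip{u_{ij}}{z_j-z_i},\qquad z\in(\R^d)^n .
\]
The \emph{linearized bits} are $B_{ij}=\mathbf 1\{s_{ij}(N)\le0\}$. They equal $E_{ij}$ off $\Gamma$.

Condition on $N_j$ and on the locations and noises of all other nodes. Then $Y_j$ has density at most one, and polar coordinates around $Y_i$ give, for large $n$ and $0<\eta\le1$,
\begin{equation}\label{eq:path}
\Prob(ij\in\Gamma)\le\frac{CL}{n},\qquad \Prob(|s_{ij}(N)|\le\eta)\le\frac{C\eta L}{n},\qquad \Prob(B_{ij}\ne E_{ij})=o\Big(\frac1n\Big).
\end{equation}
The last bound follows from the second and the expansion $|X_i-X_j|-r=\sigma s_{ij}(N)+O(\sigma^2/r)$ on $\Gamma$. On the torus, this expansion can fail if $Y_j-Y_i$ is within $2\sigma$ of the boundary of $[-\frac12,\frac12]^d$. For an edge of $\Gamma$ this also has probability $o(1/n)$, because a sphere meets that boundary in a null set. The bounds~\eqref{eq:path} are uniform in the conditioning, so they multiply along self-avoiding paths.

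Fix a node $k$, and measure graph distances in $\Gamma$ restricted to $\{1,\dots,k\}$. For $R\ge1$, let $F_R$ be the set of nodes $i\le k$ at distance at least $R$ from $k$. Define $B_k=(B_{ik})_{i<k}$, $\cD_k=(Y_{\le k},(B_{ij})_{i,j<k})$ and
\[
J_k(L,R)=H(E_k\mid G_{k-1},Y_{\le k},X_{F_R}).
\]
This quantity is nondecreasing in $R$, and $0\le J_k(L,R)\le CLk/n$ by~\eqref{eq:path}.

Given $\cD_k$, the density of $(N_1,\dots,N_k)$ is proportional to
\begin{equation}\label{eq:post}
\prod_{i\le k}\varphi(z_i)\mathbf 1\{Y_i-\sigma z_i\in\Omega\}\prod_{ij\in\Gamma,\ i,j<k}\mathbf 1\big\{\mathbf 1\{s_{ij}(z)\le0\}=B_{ij}\big\}.
\end{equation}
This is a standard Gaussian density restricted to a bounded convex set, and it is a Markov random field on $\Gamma$. Conditioning on $(Y_{\le k},G_{k-1})$ instead also gives a Markov random field on $\Gamma$.

\begin{lemma}\label{lem:lin}
We have $H(G\mid Y)=\sum_kH(B_k\mid\cD_k)+o(n)$. Uniformly in $k$,
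\[
J_k(L,R)=H(B_k\mid\cD_k,N_{F_R})+o(1).
\]
\end{lemma}
\begin{IEEEproof}
Let $\mathcal E$ be a set of edges of $\Gamma$ determined by $Y$, and let $D$ count those on which $B\neq E$. By concavity, the entropy of the pattern of these discrepancies, given $Y$, is at most $\E|\mathcal E|\cdot H_{\mathrm b}(\E D/\E|\mathcal E|)$.

For $\mathcal E=\Gamma$, \eqref{eq:path} gives $\E|\mathcal E|=O(n)$ and $\E D=o(n)$. Thus $H(G\mid Y)=H(B\mid Y)+o(n)$, and the chain rule gives the first claim.

For the second, let $\mathcal E$ consist of the edges of $\Gamma$ within $\{1,\dots,k\}$ that have an endpoint outside $F_R$. By the Markov property, both entropies involve only the bits on $\mathcal E$. Each edge of $\mathcal E$ ends a self-avoiding path from $k$ of length at most $R$. Hence $\E|\mathcal E|=O(1)$ and $\E D=o(1)$.
\end{IEEEproof}

\subsection{Reduction to the Recursion}
\begin{proposition}\label{prop:local}
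If $k/n\to\tau\in(0,1]$, then $J_k(L,R)\to d\ln(L\tau)+h(\varphi)+\gamma_R(L\tau)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

It follows that $\gamma_R(\lambda)$, and therefore $\gamma_R$, is nondecreasing in $R$. It also follows that $0\le d\ln\lambda+h(\varphi)+\gamma_R(\lambda)\le C\lambda$. So Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:AR}
A_R(L):=\int_0^1\gamma_R(L\tau)\,d\tau\to\gamma_R\qquad\text{as }L\to\infty .
\end{equation}
By~\eqref{eq:IXY} and bounded convergence,
\begin{equation}\label{eq:sumJ}
\frac1n\sum_{k=1}^n\big[I(X_k;Y_k)+J_k(L,R)\big]=d\ln\frac1\ell-d+A_R(L)+o(1).
\end{equation}

\subsection{The Cost of the Side Information}
For large $L$, the edges of a node locate it more precisely than $Y$ does, so revealing $Y$ costs little. The next two results make this precise, and are proved in Appendix~\ref{app:cost}.

\begin{lemma}\label{lem:omega}
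If $W$ is independent of $N\sim\varphi$, then $h(W+N)-h(N)\le\omega(\E\ln(1+|W|))$, where $\omega(x)=C(x+x^{1/3})$.
\end{lemma}

\begin{proposition}\label{prop:cost}
There is a function $\delta(L)$, tending to zero as $L\to\infty$, with the following property. For each $k$, let $P_k$ be a random point with $|P_k-X_k|\le\sqrt d\,\Delta r$, such that $N_k$ is independent of $(X,N_{<k},P_k)$. Then the quantities
\[
\delta_k=h(Y_k\mid E_k,Y_{<k},P_k)-h(\sigma N_k)
\]
satisfy $\sum_k\delta_k\le n\delta(L)+o(n)$.
\end{proposition}

\section{Non-Reconstruction}\label{sec:nonrec}
We now show that distant nodes carry almost no information about $B_k$. For a random vector, $\Var$ and $\Cov$ denote the sums of the coordinate variances and covariances. The following inequality is known from the theory of stochastic localization~\cite{Eldan,CE}; we recall its proof.

\begin{lemma}\label{lem:SL}
Let $N$ be a standard Gaussian vector conditioned on a bounded convex set. Let $W$ be $N$ plus independent Gaussian noise of covariance $t^{-1}\mathrm{Id}$. Then $\Var g(N)\le(1+t)\,\E\Var(g(N)\mid W)$ for every bounded $g$.
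\end{lemma}
\begin{IEEEproof}
It suffices to treat scalar $g$. Observe the process $sN+\beta_s$, where $\beta$ is a Brownian motion, and let $\nu_s$ be the posterior law of $N$ at time $s$. Then $\nu_t$ is distributed as the posterior given $W$. Each $\nu_s$ is a Gaussian of covariance $(1+s)^{-1}\mathrm{Id}$ restricted to a convex set. By the Brascamp--Lieb inequality~\cite{BL}, its covariance matrix is at most $(1+s)^{-1}\mathrm{Id}$. The martingale $\int g\,d\nu_s$ has quadratic variation rate $\sum_i\Cov_{\nu_s}(g,z_i)^2$, which is therefore at most $\Var_{\nu_s}(g)/(1+s)$. Thus $v(s)=\E\Var_{\nu_s}(g)$ satisfies $v'\ge-v/(1+s)$, and $v(t)\ge v(0)/(1+t)$.
\end{IEEEproof}

\begin{proposition}\label{prop:nonrec}
For each $L\ge1$ there is a sequence $\varepsilon_R(L)$, tending to zero as $R\to\infty$, such that $I(B_k;N_{F_R}\mid\cD_k)\le\varepsilon_R(L)$ for all large $n$ and all $k\le n$.
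\end{proposition}
\begin{IEEEproof}
Write $\cD=\cD_k$. Let $g_R$ be the probability vector of $B_k$ given $(\cD,N_{F_R})$, so its Euclidean norm is at most one. By the Markov property, for fixed $\cD$ it is a function of the $N_i$ at distance exactly $R$ from $k$. Put $V_R=\E\Var(g_R\mid\cD)$. Since $(g_R)$ is a reverse martingale, $V_R$ is nonincreasing and $\E|g_R-g_{2R}|^2=V_R-V_{2R}$.

\emph{Step 1: Swapping.} Let $W_i$ be $N_i$ plus independent Gaussian noise of covariance $t^{-1}\mathrm{Id}$, with $t$ chosen below. Given $(\cD,W)$, the law of $N$ is~\eqref{eq:post} multiplied by one further factor per node. Let $N'$ be a conditionally independent copy of $N$ given $(\cD,W)$.

Call an edge $ij\in\Gamma$ with $i,j<k$ \emph{locked} if its constraint in~\eqref{eq:post} fails for at least one of the mixed pairs $(N_i,N_j')$ and $(N_i',N_j)$. Let $\mathcal A$ consist of the nodes within distance $R$ of $k$, together with all nodes joined to them by paths of locked edges.

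Exchange $N_i$ and $N_i'$ for all $i\in\mathcal A$. The edges leaving $\mathcal A$ are not locked, so both new configurations satisfy all constraints. The set of locked edges, the set $\mathcal A$ and the joint density are unchanged. The exchange is therefore a measure-preserving involution. On the event $\mathcal A\cap F_{2R}=\emptyset$, it reverses the sign of
\[
\ip{g_R(N)-g_R(N')}{g_{2R}(N)-g_{2R}(N')} .
\]
This inner product is at most $4$ in absolute value, and its conditional mean is twice the conditional covariance. Hence
\begin{equation}\label{eq:swap}
\E\Cov(g_R,g_{2R}\mid\cD,W)\le2\,\Prob(\mathcal A\cap F_{2R}\ne\emptyset).
\end{equation}

\emph{Step 2: Counting locked paths.} Suppose that $\mathcal A$ meets $F_{2R}$. Take a locked path witnessing this, keep the first $R$ steps after its last visit to distance at most $R$, and prepend a geodesic from $k$. The result is a self-avoiding path in $\Gamma$ of length $2R$, starting at $k$, whose last $R$ edges are locked.

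Fix $\eta\le1/2$. Say that node $i$ \emph{strays in $N$} if $|N_i-W_i|>\eta$, and similarly for $N'$. The events of straying in $N$ are independent of each other and of $(X,Y)$. Their probability $\pi$ tends to zero as $t\to\infty$.

If no endpoint of a locked edge strays in either copy, then $N$ and $N'$ differ by at most $2\eta$ at each endpoint, and so $|s_{ij}(N)|\le2\eta$. Thus one of three things happens on the last $R$ edges of the path:
\begin{itemize}
\item at least $R/3$ edges have $|s_{ij}(N)|\le2\eta$;
\item at least $R/6$ of the $R+1$ nodes stray in $N$;
\item at least $R/6$ of the $R+1$ nodes stray in $N'$.
\end{itemize}
Paths of the last two kinds are equally likely to exist, since $(\cD,W,N')$ and $(\cD,W,N)$ have the same law. A union bound using~\eqref{eq:path} gives
\[
\Prob(\mathcal A\cap F_{2R}\ne\emptyset)\le3\cdot2^{R+1}(CL)^{2R}\max\{\eta^{R/3},\pi^{R/6}\}.
\]
Choose $\eta$ and then $t$, depending only on $L$, $d$ and $\rho$, so that this is at most $2^{-R}$ for every $R\ge1$.

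\emph{Step 3: Contraction.} Let $\tilde V=\E\Var(g_{2R}\mid\cD,W)$. Write $g_{2R}=(g_{2R}-g_R)+g_R$ in one argument of the covariance. The Cauchy--Schwarz inequality and~\eqref{eq:swap} give
\[
\tilde V\le\sqrt{\tilde V\,(V_R-V_{2R})}+2^{1-R},
\]
and hence $\tilde V\le V_R-V_{2R}+2^{2-R}$. Lemma~\ref{lem:SL}, applied to~\eqref{eq:post}, gives $V_{2R}\le(1+t)\tilde V$. Therefore
\[
V_{2R}\le\frac{1+t}{2+t}\big(V_R+2^{2-R}\big).
\]
As $V_1\le1$, iteration shows that $V_R\to0$, uniformly in $n$ and $k$.

Finally, the mutual information is the expected difference between the entropies of the probability vectors $\E[g_R\mid\cD]$ and $g_R$. Let $D$ be the degree of $k$ in $\Gamma$. On $\{D\le m\}$, these vectors have at most $2^m$ entries, so the expected difference tends to zero with $V_R$ by uniform continuity. The event $\{D>m\}$ contributes at most $\E[D\mathbf 1\{D>m\}]\ln2$. This is uniformly small for large $m$, since $D$ is dominated by a binomial variable of mean $CL$.
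\end{IEEEproof}

\section{The Entropy per Node}\label{sec:ent}
\subsection{The Graph with Coarse Marks}
Partition $\Omega$ into $M^d$ equal cubic cells, where $M=\lceil1/(\Delta r)\rceil$, and let $Q_i$ be the cell containing $X_i$. Note that $M^d=o(n)$. Proposition~\ref{prop:cost} applies with $P_k$ the center of $Q_k$. By the chain rule,
\begin{equation}\label{eq:costQ}
I(X;Y\mid G,Q)=\sum_k\big[h(Y_k\mid G,Q,Y_{<k})-h(\sigma N_k)\big]\le n\delta(L)+o(n).
\end{equation}

\begin{proposition}\label{prop:marked}
The constant $\gamma$ is finite, and $\frac1nH(G,Q)=d\ln(1/\ell)-d+\gamma+o(1)$.
\end{proposition}
\begin{IEEEproof}
Put $\Theta_n=\frac1nH(G,Q)-d\ln(1/\ell)+d$. Expanding $I(X;G,Q,Y)$ in two ways gives
\[
H(G,Q)+I(X;Y\mid G,Q)=I(X;Y)+H(G\mid Y)+H(Q\mid G,Y).
\]
The last term is $o(n)$. Indeed, $Y_i$ leaves at most $3^d$ choices for $Q_i$, and determines it unless $X_i$ is within $2\sigma$ of a cell wall, which has probability $O(\sigma M)=o(1)$.

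By Lemma~\ref{lem:lin} and Proposition~\ref{prop:nonrec}, the difference $H(G\mid Y)-\sum_kJ_k(L,R)$ lies between $-o(n)$ and $n\varepsilon_R(L)+o(n)$. With~\eqref{eq:sumJ} and~\eqref{eq:costQ}, we obtain
\begin{equation}\label{eq:sandwich}
A_R(L)-\delta(L)\le\liminf_n\Theta_n\le\limsup_n\Theta_n\le A_R(L)+\varepsilon_R(L).
\end{equation}
Let $L\to\infty$ and then $R\to\infty$ on the left. By~\eqref{eq:AR}, $\gamma\le\liminf\Theta_n<\infty$.

On the right, the limits must be taken in the opposite order. It suffices to prove that
\begin{equation}\label{eq:exchange}
A_R(L)\le\gamma_R+\delta(L)\qquad\text{for all }R\text{ and }L,
\end{equation}
since letting $R\to\infty$ and then $L\to\infty$ in~\eqref{eq:sandwich} then gives $\limsup\Theta_n\le\gamma$.

Take $L'\ge5L$. Construct $\sigma'$, $Y'$, $\Gamma'$ and $F_R'$ from $L'$, using new independent noises. The triangle inequality gives $\Gamma\subseteq\Gamma'$, and so $F'_R\subseteq F_R$. Define
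\[
\mathcal G=(G_{k-1},Y_{\le k},X_{F_R}),\qquad\mathcal H=(G_{k-1},Y_{<k},Y'_{\le k},X_{F'_R}).
\]
Given $\mathcal G$, the location $X_i$ is known if $i\in F_R$, and is known to within $\sigma$ otherwise. The expected number of nodes of the second kind is at most a constant $C_{L,R}$. By Lemma~\ref{lem:omega},
\[
I(E_k;Y'_{\le k}\mid\mathcal G)\le I(X_{\le k};Y'_{\le k}\mid\mathcal G)\le C_{L,R}\,\omega(L/L').
\]
Since $(\mathcal H,Y_k)$ is a function of $(\mathcal G,Y'_{\le k})$, it follows that
\begin{align*}
J_k(L,R)-C_{L,R}\,\omega(L/L')&\le H(E_k\mid\mathcal H,Y_k)\\
&=H(E_k\mid\mathcal H)-h(Y_k\mid\mathcal H)+h(Y_k\mid\mathcal H,E_k).
\end{align*}
We bound the three terms. First, $H(E_k\mid\mathcal H)\le J_k(L',R)$. Second, conditioning on $N_k$ gives
\[
h(Y_k\mid\mathcal H)\ge h(X_k\mid\mathcal H)=h(X_k\mid Y_k')=-I(X_k;Y_k').
\]
Third, $h(Y_k\mid\mathcal H,E_k)\le h(\sigma N_k)+\delta_k$, where $\delta_k$ is as in Proposition~\ref{prop:cost} with $P_k=Y_k'$. Using~\eqref{eq:IXY}, we get
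\[
I(X_k;Y_k)+J_k(L,R)\le I(X_k;Y_k')+J_k(L',R)+\delta_k+C_{L,R}\,\omega(L/L')+o(1).
\]
Average over $k$ and apply~\eqref{eq:sumJ} to both sides. This yields
\[
A_R(L)\le A_R(L')+\delta(L)+C_{L,R}\,\omega(L/L'),
\]
and letting $L'\to\infty$ proves~\eqref{eq:exchange}.
\end{IEEEproof}

\subsection{Removing the Marks and the Labels}
\begin{lemma}\label{lem:marks}
We have $H(S^Q\mid S_n)=o(n)$ and $H(Q\mid G)\le Cne^{-c\Delta}\ln n+o(n)$.
\end{lemma}
\begin{IEEEproof}
Call a component of $G$ \emph{small} if it has fewer than $\ln^2n$ nodes. We first show that a given node lies in a small component with probability at most $Ce^{-c\Delta}$.

Divide $\Omega$ into $b^d$ equal boxes, where $b=\lceil2\sqrt d/r\rceil$. Nodes in the same box, or in boxes sharing a face, are adjacent. Any $s$ given boxes are all empty with probability at most $e^{-cs\Delta}$. If $\Delta\ge\ln^2n$, a union bound shows that no box is empty, and so $G$ is connected, except with probability $Ce^{-c\Delta}$. Otherwise $b/2\ge\ln^2n$ for large $n$, and we use Peierls' argument in a $b\times b$ planar layer of boxes containing the node. If its cluster of occupied boxes in the layer has fewer than $b/2$ boxes, the boundary of the cluster contains a $*$-connected set of $s\ge1$ empty boxes within $Cs$ steps of the node. There are at most $C^s$ such sets, and summing over $s$ proves the bound.

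Next, choose a rooted spanning forest of $G$ as a function of $G$. The mark of a node differs from that of its parent only if the node is within $r$ of a wall between two cells. This has probability at most $C/\Delta$, and the two cells are then neighbors. So, given the marks of the roots, the other marks have entropy at most $nH_{\mathrm b}(C/\Delta)+Cn/\Delta=o(n)$. Each root costs at most $\ln M^d\le\ln n$. The expected number of roots is at most $n/\ln^2n+Cne^{-c\Delta}$, which gives the second claim.

For the first claim, apply the same encoding to the components that are not small in a canonical representative of $S_n$. This costs $o(n)$. Then describe the marked union of the small components afresh, up to isomorphism. Give in unary the number of its nodes in each cell, and then one bit for each pair of its nodes in equal or neighboring cells. A cell contains at most $\Delta^{d+1}$ nodes on average. By the Cauchy--Schwarz inequality, the expected length is at most $M^d+Cn\Delta^{d+1}e^{-c\Delta/2}=o(n)$ bits.
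\end{IEEEproof}

\begin{lemma}\label{lem:labels}
We have $H(S^Q)=H(G,Q)-\ln n!+o(n)$.
\end{lemma}
\begin{IEEEproof}
Subdivide the cells into equal cubes of side $q\asymp r\Delta^{-3/4}$, and let $Q_i'$ be the cube containing $X_i$. Since $\sigma/q\to0$, we have $H(Q'\mid Y)=o(n)$ for each $L$. By~\eqref{eq:costQ},
\[
H(Q'\mid G,Q)\le I(X;Y\mid G,Q)+H(Q'\mid Y)\le n\delta(L)+o(n).
\]
The left side does not depend on $L$, so it is $o(n)$. By exchangeability, $S^{Q'}$ is independent of $(G,Q)$ given $S^Q$. Hence
\[
0\le H(S^{Q'})-H(S^Q)=H(S^{Q'}\mid G,Q)\le H(Q'\mid G,Q)=o(n).
\]
An automorphism of $(G,Q')$ permutes the nodes within each small cube. Since $\ln s!\le\binom s2$ and $d\ge2$,
\[
\E\ln|\Aut(G,Q')|\le n^2q^d=O(n\Delta^{1-3d/4})=o(n).
\]
Now apply~\eqref{eq:aut} to $Q'$, noting that $H(G,Q')=H(G,Q)+o(n)$.
\end{IEEEproof}

\begin{theorem}\label{th:main}
Let $d\ge2$, let $\Omega$ be the unit cube or the unit torus, and suppose that $r_n\to\rho\in[0,\sqrt d/2)$ and $nr_n^d\to\infty$. Then the sequence $\gamma_R$ of Definition~\ref{def:rec} increases to a finite limit $\gamma$, and
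\[
\frac1nH(S_n)=(d-1)\ln\frac{nr_n^d}{e}+\gamma+o(1).
\]
If moreover $nr_n^d/\ln\ln n\to\infty$, then
\[
\frac1nH(G_n)=d\ln\frac{nr_n^{d-1}}{e}+\gamma+o(1).
\]
\end{theorem}
\begin{IEEEproof}
Lemmas~\ref{lem:marks} and~\ref{lem:labels} give $H(S_n)=H(G,Q)-n\ln n+n+o(n)$. Under the additional assumption, Lemma~\ref{lem:marks} also gives $H(G_n)=H(G,Q)+o(n)$. Both formulas follow from Proposition~\ref{prop:marked}, since $d\ln(1/\ell)=\ln n+(d-1)\ln\Delta$.
\end{IEEEproof}

The labeled formula covers the whole connected regime. For very slowly growing $\Delta$, the labels within small components are largely redundant, which is why it carries an extra assumption. The approximations $\gamma_R$ are bracketed by~\eqref{eq:sandwich} and~\eqref{eq:exchange}: for every $L$,
\[
\gamma_R\le\gamma\le\gamma_R+\delta(L)+\varepsilon_R(L).
\]

\subsection{Large Ranges on the Cube}\label{sec:large}
On the cube, the graph remains random for $\sqrt d/2\le r<\sqrt d$. Let $K_r$ be the set of points of the cube that are within distance $r$ of all $2^d$ corners. A node in $K_r$ is adjacent to every other node.

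\begin{theorem}\label{th:large}
For $d\ge2$ and fixed $r\in[\sqrt d/2,\sqrt d)$, the RGG on the cube satisfies
\[
H(G_n)\sim d\,(1-\vol K_r)\,n\ln n .
\]
\end{theorem}
\begin{IEEEproof}
The upper bound follows the argument of~\cite{VCB}. At most $(Cm)^{dm}$ labeled graphs on $m$ nodes can be realized in $\R^d$ with range $r$~\cite{MM,VCB}. So we spend $n$ bits to specify the nodes in $K_r$, and at most $d\ln(Cn)$ nats for each of the others.

For the lower bound, let $v_k$ be the volume of the set of points having the same neighbors among $X_1,\dots,X_{k-1}$ as $X_k$. Then
\[
H(G_n)\ge\sum_kH(E_k\mid X_{<k})=-\sum_k\E\ln v_k .
\]
If $x\notin K_r$, then $|U(x,(1+\epsilon)r)|\ge\epsilon$ for some $\epsilon>0$. By Lemma~\ref{lem:geom} in Appendix~\ref{app:cost}, a uniform point is adjacent to exactly one of $x$ and $x'$ with probability at least $c(x)|x-x'|$. Thus
\[
\E[v_k\mid X_k=x]\le\int e^{-(k-1)c(x)|x-x'|}\,dx'\le C(x)k^{-d}.
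\]
As $v_k\le1$, Jensen's inequality and Fatou's lemma give $\liminf_k(-\E\ln v_k)/\ln k\ge d(1-\vol K_r)$.
\end{IEEEproof}

Theorems~\ref{th:main} and~\ref{th:large} confirm the conjecture of~\cite{VCB} on the torus, and on the cube for $r\le\sqrt d/2$. For larger $r$, the conjectured formula has, in place of $K_r$, the part of the cube within distance $s=r-\sqrt d/2$ of its center. That set is contained in $K_r$ but has smaller volume. Indeed, an interior point of the cube that is at distance $s$ from the center and off the main diagonals is strictly closer than $r$ to every corner, so a neighborhood of it lies in $K_r$. The conjecture therefore fails for all $d\ge2$ and $\sqrt d/2<r<\sqrt d$.

\section{Conclusions}
We determined the compression limit of random geometric structures up to $o(1)$ per node, in every fixed dimension $d\ge2$ and for every diverging mean degree satisfying~\eqref{eq:A}. The same constant governs the labeled graph. It is given by a recursion with no auxiliary parameters, but we have no closed form for it.

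The argument needs the undecided pairs to be locally tree-like, so it does not apply to $d=1$ or to bounded mean degree. On the cube with $r\ge\sqrt d/2$, we found only the leading term. It remains open whether an efficient encoder, given the graph but not the locations, can attain the entropy to within $o(n)$.

\appendices

\section{Proof of Lemma~\ref{lem:rec}}\label{app:rec}
Fix $\lambda_0>0$, and build the recursions for all $\lambda\in[\lambda_0,\infty]$ from the same Poisson points and noises. Constants may depend on $R$ and $\lambda_0$, but not on $p$ or $\lambda$. Call a closed half-space \emph{central} if its boundary contains the origin. We show by induction on $R$ that, for some $\theta\in(0,1]$:
\begin{enumerate}
\item[(i)] $\E\int|y|^2\,\xi_R^\lambda(p)(dy)\le C$;
\item[(ii)] $\E[\xi_R^\lambda(p)(\mathfrak h)^{-\theta}]\le C$ for every central half-space $\mathfrak h$;
\item[(iii)] $\E\|\xi_R^\lambda(p)-\xi_R^\infty(p)\|_{\mathrm{TV}}\to0$ as $\lambda\to\infty$, for each $p$.
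\end{enumerate}
These are trivial for $R=0$. Assume them for $R-1$. Let $w$ include the factor $\psi$, and write $U=U(p,\rho)$ and $Z=Z_R^\lambda(p)$.

\emph{Upper bound.} We have $\psi\le e^{1/2}$ and $\int_\R\mathbf 1\{a/s>1\}\,ds=|a|$. The product formula for Poisson processes gives
\begin{equation}\label{eq:Ew}
\E w(x)\le e^{1/2}\exp\Big(-\int_U\E\int|\ip u{x-y}|\,\xi^\lambda_{R-1}(p+\rho u)(dy)\,du\Big)\le Ce^{-c|x|}.
\end{equation}
The last step uses (i) and the bound $\int_U|\ip ux|\,du\ge c|x|$, which follows from~\eqref{eq:U}. In particular, $\E Z\le C$.

\emph{Lower bound.} Order the points so that the $t_j=|s_j|$ increase. They form a Poisson process of rate $2|U|$, with independent and identically distributed marks
\[
\Phi_j(t)=\xi^j\{y:-\operatorname{sgn}(s_j)\ip{u_j}y\le t\},\qquad t\ge0 .
\]
On the ball around the origin of radius $\varrho=\min\{t_1,\lambda_0(1-|N|)\}$, we have
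\[
w\ge e^{-1/2}\,\Pi,\qquad\Pi=\prod_j\Phi_j(t_j-t_1),
\]
and $\Pi$ is independent of $\varrho$. Let $\alpha=\min\{\theta/2,1/(2d)\}$, so that $\E\varrho^{-d\alpha}\le C$. For a generic mark $\Phi$,
\[
\E\Pi^{-\alpha}=\E[\Phi(0)^{-\alpha}]\exp\Big(2|U|\int_0^\infty\E[\Phi(t)^{-\alpha}-1]\,dt\Big).
\]
Here $\Phi(t)^{-\alpha}-1\le(1-\Phi(t))\Phi(0)^{-\alpha}$, and $\int_0^\infty(1-\Phi)\,dt$ is at most the first absolute moment of the corresponding $\xi^j$. By (i), (ii) and the Cauchy--Schwarz inequality, $\E\Pi^{-\alpha}\le C$. A central half-space $\mathfrak h$ contains half of the ball, and therefore
\begin{equation}\label{eq:neg}
\E Z^{-\alpha}\le\E\Big(\int_{\mathfrak h}w\Big)^{-\alpha}\le C .
\end{equation}

\emph{Induction step.} By the Cauchy--Schwarz inequality, \eqref{eq:neg} and $\E Z\le C$ give (ii) with exponent $\alpha/2$. Similarly, using~\eqref{eq:Ew},
\[
\E\,\xi_R^\lambda(p)\{|y|>s\}\le\E\Big(\frac1Z\int_{|x|>s}w\Big)^{\alpha/2}\le C\Big(\E\int_{|x|>s}w\Big)^{\alpha/2}\le Ce^{-cs},
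\]
which gives (i).

For (iii), fix $x$. The difference $|w^\lambda(x)-w^\infty(x)|$ is at most $|\psi(x)-1|$ plus the sum over $j$ of the absolute differences between corresponding factors in~\eqref{eq:w}. For a point at $(u,s)$, the expected difference tends to zero by (iii), and is at most $\min\{1,C(1+|x|^2)/s^2\}$ by (i). By dominated convergence, $\E|w^\lambda(x)-w^\infty(x)|\to0$. With~\eqref{eq:Ew}, it follows that $\E\int|w^\lambda-w^\infty|\to0$. This proves (iii), and shows that $Z_R^\lambda(p)\to Z_R(p)$ in probability.

Finally, $\E Z+\E Z^{-\alpha}\le C$ makes $\ln Z$ uniformly integrable over $p$ and $\lambda$, and the lemma follows.

\section{Proof of Proposition~\ref{prop:local}}\label{app:local}
Put $\lambda=L\tau$. Let $\Lambda$ be the conditional probability of the observed value of $B_k$ given $(\cD_k,N_{F_R})$. By Lemma~\ref{lem:lin}, we must find the limit of $\E[-\ln\Lambda]$. If $D$ is the degree of $k$ in $\Gamma$, then $B_k$ has at most $2^D$ possible values, so $\Prob(-\ln\Lambda>x+D\ln2)\le e^{-x}$. Hence $-\ln\Lambda$ is uniformly integrable, and it suffices to find its limit in distribution.

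\subsection{The Neighborhood Is a Tree}
Suppose that the ball of radius $R$ around $k$ contains a cycle. Then some self-avoiding path from $k$, of bounded length, has a last node $j$ that is joined both to its predecessor $i$ and to an earlier node $i'$. We count such paths using~\eqref{eq:path}, with one step improved.

Fix $\epsilon>0$. Given the earlier nodes, the probability that $i$ is joined to its own predecessor and $|Y_i-Y_{i'}|<\epsilon r$ is $O(\epsilon^{d-1}/n)$. If instead $|Y_i-Y_{i'}|\ge\epsilon r$, then joining $j$ to both nodes confines $u_{ij}$ to boundedly many slabs of width $O(\sigma/(\epsilon r))$, and so has probability $o(1/n)$. The expected number of these paths is thus $O(\epsilon^{d-1})+o(1)$. As $d\ge2$, the ball is a tree with probability tending to one. Likewise, with probability tending to one, none of its nodes is within $2\sigma$ of the boundary of the cube.

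Explore the ball breadth first. For a child $j$ of a node $i$, write $u_j=u_{ij}$ and $s_j=\lambda s_{ij}(N)$. Given $N_j$, the point $Y_j$ is uniform on a translate of $\Omega$ by at most $\sigma$. Since $kr^{d-1}\sigma/\lambda\to1$, polar coordinates around $Y_i$ show that the triples $(u_j,s_j,N_j)$ have limiting intensity $du\,ds\,\varphi(z)\,dz$, with $u\in U(X_i,\rho)$. They come from independent nodes. So they converge to the points of a Poisson process with this intensity that satisfy
\begin{equation}\label{eq:child}
|s_j+\lambda\ip{u_j}{N_j-N_i}|\le3\lambda ,
\end{equation}
and the child $j$ has limiting location $X_i+\rho u_j$. Only boundedly many nodes are explored in probability, so the whole marked ball converges in distribution to the corresponding branching process.

\subsection{Computing $\Lambda$ on the Tree}
In~\eqref{eq:post}, substitute $z_i=N_i-x_i/\lambda$. The nodes at depth $R$ are revealed, and have $x_i=0$. Every other node of the ball has prior density $\lambda^{-d}\varphi(N_i-x_i/\lambda)$. For a child $j$ of $i$,
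\[
\lambda s_{ij}(z)=s_j-\ip{u_j}{x_i-x_j}.
\]
Up to null sets, $z$ therefore reproduces the bit $B_{ij}$ exactly when $\ip{u_j}{x_i-x_j}/s_j\le1$.

Integrating from the leaves to the root gives $\Lambda=\lambda^{-d}\varphi(N_k)Z$, where $Z$ is the result of $R$ steps of~\eqref{eq:w}, with the factors $\psi$, on this tree. For a fixed tree shape, $Z$ is a ratio of integrals over convex sets, and is almost surely continuous in the marks.

A Poisson point violating~\eqref{eq:child} has $s_{ij}(z)$ of constant sign on $\{|z_i|,|z_j|\le1\}$. It would contribute a factor of one wherever $\psi>0$, so we may include all Poisson points. Thus $\Lambda$ converges in distribution to $\lambda^{-d}\varphi(N)Z_R^\lambda(p)$, with $p$ uniform on $\Omega$. Consequently, $\E[-\ln\Lambda]\to d\ln\lambda+h(\varphi)+\gamma_R(\lambda)$.

\section{Proofs of Lemma~\ref{lem:omega} and Proposition~\ref{prop:cost}}\label{app:cost}
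\subsection{Proof of Lemma~\ref{lem:omega}}
Let $x=\E\ln(1+|W|)$, which we may assume positive and finite, and let $\eta=\min\{\sqrt x,1/2\}$. Let $f$ be the mixture, with weights $1-\eta$ and $\eta$, of the densities proportional to $e^{-|z|^2/2}\mathbf 1\{|z|\le1+\eta\}$ and to $(1+|z|)^{-d-1}$. Then $h(W+N)\le-\E\ln f(W+N)$, and
\[
\ln\frac{\varphi(N)}{f(W+N)}\le\begin{cases}C\eta,&|W|\le\eta,\\ C+\ln(1/\eta)+(d+1)\ln(1+|W|),&|W|>\eta.\end{cases}
\]
Take expectations and use $\Prob(|W|>\eta)\le2x/\eta$.

\subsection{Separating Two Points}
\begin{lemma}\label{lem:geom}
Let $r\le\sqrt d$, $\epsilon\in(0,1)$ and $x\in\Omega$, with $|U(x,(1+\epsilon)r)|\ge\epsilon$. There are $c_0,c_1>0$, depending only on $\epsilon$ and $d$, such that the following holds for every $x'\in\Omega$, with $a=\min\{|x-x'|,r\}$. There is a set of volume at least $c_1r^{d-1}a$, consisting of points $y=x+tu$ with $u\in U(x,(1+\epsilon)r)$ and $|t-r|\le c_0a$, on which either
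\[
|y-x|\le r\ \text{ and }\ |y-x'|\ge r+c_0a,\qquad\text{or}\qquad|y-x|>r\ \text{ and }\ |y-x'|\le r-c_0a .
\]
\end{lemma}
\begin{IEEEproof}
Assume $x'\neq x$, take $c_0\le\epsilon/2$, and put $\zeta(u)=|x+ru-x'|-r$. Suppose that $|\zeta(u)|<2c_0a$. Write the displacement from $x$ to $x'$ as $bv$, where $|v|=1$ and $b\ge a$. On the torus, use the lift of $x'$ nearest to $x+ru$, for which there are boundedly many possibilities. Squaring gives $|b^2-2rb\ip uv|\le6c_0ar$, so that $|\ip uv-b/(2r)|\le3c_0$.

For small $c_0$, these slabs have total measure at most $\epsilon/2$. For every other $u\in U(x,(1+\epsilon)r)$, take $t\in(r-c_0a,r)$ if $\zeta(u)>0$, and $t\in(r,r+c_0a)$ if $\zeta(u)<0$.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:cost}}
By~\eqref{eq:U}, Lemma~\ref{lem:geom} applies with one value of $\epsilon$ to all $x\in\Omega$, once $n$ is large. For any estimate $\hat X$ computed from $(E_k,Y_{<k},P_k)$, Lemma~\ref{lem:omega} and Jensen's inequality give
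\begin{equation}\label{eq:deltak}
\delta_k\le\omega\big(\ln(1+\E|\hat X-X_k|/\sigma)\big).
\end{equation}
For $k\le1+n/\sqrt\Delta$, take $\hat X=P_k$. Then $\delta_k\le C\ln\Delta$, and these terms sum to $o(n)$.

For larger $k$, put
\[
\lambda=(k-1)r^{d-1}\sigma=L(k-1)/n,\qquad\mu=\mu(\lambda)=\max\{\lambda^{-1},\lambda^{-1/(d+1)}\},\qquad m=\mu\sigma .
\]
Then $\lambda\mu\min\{1,\mu\}^d=1$, and $\sqrt\Delta\le r/m\le\Delta$ for large $n$. Fix a maximal $m$-separated subset of $\Omega$. Call one of its points $x'$ \emph{compatible} if, for every $j<k$,
\[
|x'-Y_j|\le r+\sigma+m\ \text{ when }E_{jk}=1,\qquad|x'-Y_j|\ge r-\sigma-m\ \text{ when }E_{jk}=0 .
\]
The point nearest to $X_k$ is compatible. Let $\hat X$ be a compatible point nearest to $P_k$, so that $|\hat X-X_k|\le C\Delta r$.

Condition on $X_k$, and consider a point $x'$ with $a=\min\{|x'-X_k|,r\}\ge4m/c_0$. Each $X_j$, $j<k$, falls in the set of Lemma~\ref{lem:geom}, taken with $x=X_k$, with probability at least $c_1r^{d-1}a$. Its distance to $x'$ is then on the wrong side of $r$ by at least $c_0a\ge4m$. There are two cases.
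\begin{itemize}
\item If $c_0a>2\sigma+m$, then $x'$ is incompatible whatever the value of $N_j$.
\item Otherwise $m<\sigma$ and $a=O(\sigma)$, and the distances involved are Euclidean even on the torus. Then $x'$ is incompatible whenever $N_j$ is within $\mu$ of the unit vector that points from $X_j$ directly away from $x'$ (if $E_{jk}=1$) or towards $x'$ (if $E_{jk}=0$). This has probability at least $c\mu^d$.
\end{itemize}
The nodes $j<k$ are independent, so $x'$ is compatible with probability at most
\[
\exp\big(-c(k-1)r^{d-1}a\min\{1,\mu\}^d\big)=e^{-ca/m}.
\]
Summing over the points $x'$ within $C\Delta r$ of $X_k$, we find that for large $n$,
\[
\E|\hat X-X_k|\le Cm+C\Delta r\,(\Delta r/m)^de^{-cr/m}\le2Cm .
\]
Since $\mu$ is decreasing, \eqref{eq:deltak} now proves the proposition with
\[
\delta(L)=\int_0^1\omega\big(\ln(1+2C\mu(L\tau))\big)\,d\tau .
\]
This integral is finite for $L=1$, and tends to zero as $L\to\infty$ by dominated convergence.

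\end{document}
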